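\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sch}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Lc}{\Lambda^{\circ}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Reconstruction of Pseudodifferential Operators from the Channel
Matrix for Arbitrary Windows and Arbitrary Bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gr\"ochenig and Pauwels recovered a pseudodifferential operator from the
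diagonal of its Gabor matrix, assuming that the spreading function lives
in one cell of the adjoint lattice and that the ambiguity function of the
window has no zeros there. We remove both assumptions by using further
diagonals. For every non-zero window in $L^2(\RR^d)$ and almost every
lattice, however sparse, every bandlimited symbol in $L^2$ can be
reconstructed from the Gabor matrix. For windows with exponential decay in
time and frequency this holds for every lattice, and we find the exact
number of diagonals that are needed. We also prove reconstruction formulas
for distributional symbols.
\end{abstract}

\section{Introduction}

A multicarrier communication system places its data on the time-frequency
shifts of a pulse, and the medium acts on the resulting signal as a
pseudodifferential operator. The receiver sees this operator only through
its matrix with respect to the transmitted pulses. Does the matrix
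determine the operator, even if the pulses span a small subspace? How many
of its diagonals have to be measured?

We begin with the model. For $z=(z_1,z_2)\in\RR^{2d}$ let
$\pi(z)f(t)=e^{2\pi i z_2\cdot t}f(t-z_1)$. The operator with
Kohn-Nirenberg symbol $\sigma$ is
\begin{equation}\label{eq:spread}
 \sigma^{KN}=\int_{\RR^{2d}}\eta(z)\pi(z)\,dz,
 \qquad \eta(z)=\hat\sigma(z_2,-z_1).
\end{equation}
We call $\eta$ the \emph{spreading function} of $\sigma$. Thus $\sigma$ is
bandlimited when $\eta$ has compact support. A window $g$ and a lattice
$\Lambda\subset\RR^{2d}$ give rise to the \emph{channel matrix} $H$ and to
its \emph{diagonals} $h_\nu$:
\[
 H_{\lambda\mu}=\langle\sigma^{KN}\pi(\mu)g,\pi(\lambda)g\rangle,\qquad
 h_\nu(\lambda)=e^{2\pi i\lambda_1\cdot\nu_2}H_{\lambda+\nu,\lambda},
 \qquad\lambda,\mu,\nu\in\Lambda .
\]

The main theorem of Gr\"ochenig and Pauwels \cite{GP} is the formula
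$\sigma=\sum_{\lambda}h_0(\lambda)T_\lambda K$ for $\sigma\in\sch'$, where
$g$ and $K$ are Schwartz functions, $T_\lambda$ is translation, and
$\Lambda=a\ZZ^d\times b\ZZ^d$. It has two hypotheses. First, $\supp\eta$
must lie inside the centered fundamental box of the adjoint lattice $\Lc$.
This box shrinks as $\Lambda$ becomes sparser. Second, as specified in
Section~3 of \cite{GP}, the ambiguity function of $g$ must not vanish near
the admitted supports.

Our main result has neither hypothesis. ``Almost every lattice'' means
$\Lambda=A\ZZ^{2d}$ for Lebesgue almost every matrix $A$. In particular,
there is no condition on the density of $\Lambda$.

\begin{theorem}\label{thm:A}
Let $g\in L^2(\RR^d)$, $g\neq0$. Then almost every lattice $\Lambda$ has
the following properties.
\begin{itemize}
\item[(a)] If $\sigma\in L^2(\RR^{2d})$, the set $\{\eta\ne0\}$ has finite
measure, and $H=0$, then $\sigma=0$.
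\item[(b)] For every compact $S\subset\RR^{2d}$ there are finite sets
$D_r\subset\Lambda$ and kernels $K_{\nu,r}\in L^2(\RR^{2d})$,
$r\in\mathbb N$, such that
\begin{equation}\label{eq:main}
 \sigma_r:=\sum_{\nu\in D_r}\sum_{\lambda\in\Lambda}
 h_\nu(\lambda)\,T_\lambda K_{\nu,r}
\end{equation}
converges to $\sigma$ in $L^2$ for every $\sigma\in L^2(\RR^{2d})$ with
$\supp\eta\subseteq S$.
\item[(c)] If $g\in\sch(\RR^d)$, then the kernels are in $\sch(\RR^{2d})$,
and there is a closed null set $Z$, depending on $g$, $\Lambda$ and $S$,
with the following property. If $\sigma\in\sch'(\RR^{2d})$ and
$\supp\eta\subseteq S\setminus Z$, then \eqref{eq:main} converges in
$\sch'$ and $\sigma_r=\sigma$ for all large $r$.
\end{itemize}
\end{theorem}

Exceptional lattices do occur, and they may be rectangular. Our second
result shows that there are none for well localized windows, and it counts
the diagonals. Let $N(S)$ be the essential supremum, and $N^*(S)$ the
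maximum, of the function $z\mapsto\#\big(S\cap(z+\Lc)\big)$.

\begin{theorem}\label{thm:B}
Assume that $g\ne0$ and
\begin{equation}\label{eq:exp}
 |g(t)|+|\hat g(t)|\le Ce^{-\alpha|t|}\qquad\text{for some }C,\alpha>0 .
\end{equation}
Then (a), (b) and (c) hold for \emph{every} lattice. If $S$ has positive
measure, all $D_r$ can be taken equal to one set $D\ni0$ with $\#D=N(S)$.
There is no window in $L^2(\RR^d)$ for which fewer than $N(S)$ diagonals
determine all $\sigma\in L^2$ with $\supp\eta\subseteq S$.
\end{theorem}

In Theorem~\ref{thm:B} the decay cannot be weakened to $e^{-|t|^s}$ for
any $s<1$, and the null set $Z$ cannot be omitted. For most windows,
however, $Z$ is not needed. The formula of \cite{GP} then extends in its
original form to every bandwidth.

\begin{theorem}\label{thm:C}
Let $\Lambda$ be any lattice and let $S$ be compact. There is an open dense
subset of $\sch(\RR^d)$, containing $p(t)e^{-\pi|t|^2}$ for every
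polynomial $p\ne0$, such that each $g$ in it admits a finite set
$D\subset\Lambda$ and kernels $K_\nu\in\sch(\RR^{2d})$ with
\begin{equation}\label{eq:exact}
 \sigma=\sum_{\nu\in D}\sum_{\lambda\in\Lambda}h_\nu(\lambda)\,T_\lambda K_\nu
 \qquad\text{for all }\sigma\in\sch'\text{ with }\supp\eta\subseteq S .
\end{equation}
For the Gaussian one can take $\#D=N^*(S)$, and no window allows fewer.
\end{theorem}

The closest earlier work is the following. Gr\"ochenig and Pauwels
\cite[Section~4]{GP} also showed, with Vandermonde matrices, that the full
channel matrix determines a bandlimited symbol when $d=1$, $g$ is the
Gaussian and $\Lambda$ is rectangular. The Gaussian case of
Theorem~\ref{thm:C} develops their idea. Pauwels \cite{Pa} gave variants
of the diagonal formula that use one or several side diagonals.
Skrettingland \cite{Sk} recast the formula in quantum harmonic analysis,
and McNulty \cite{Mc} obtained metaplectic versions. The formulas in
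\cite{Sk,Mc} keep a one-cell support condition and a non-vanishing
condition. Garc\'{\i}a \cite{Ga} recovers operators in shift-invariant
spaces with $N$ generators from at least $N$ sequences of samples, under a
frame condition on the samples. Covering multiplicities such as $N(S)$
also appear in the identification of an operator from its response to a
delta train \cite{PW}.

The reduction of a sampling problem to the rank of a matrix-valued
function goes back to Papoulis \cite{Pap}, and Section~\ref{sec:rec}
follows this familiar pattern. Our main contribution is the proof that the
rank condition holds automatically. In the present setting it says that
the vectors $\pi(z+\kappa)g$, $\kappa\in\Lc$, remain linearly independent
after projection onto the closed span of $\{\pi(\lambda)g:\lambda\in\Lambda\}$.
Their independence before the projection is Linnell's theorem \cite{Li}.

Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:rec} derives the
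reconstruction formulas from the rank condition. Section~\ref{sec:uni}
verifies this condition, completes the proofs, and gives the examples
behind the sharpness claims.

\section{Preliminaries}\label{sec:pre}

For the standard facts below see \cite{Gr}. Throughout, $n=2d$, $|E|$ is
the Lebesgue measure of $E$, and $U(c,R)$ is the open ball with center $c$
and radius $R$. Linear dependence always refers to finite linear
combinations.

The \emph{symplectic form} is $[z,w]=z_1\cdot w_2-z_2\cdot w_1=z\cdot Jw$,
where $J(w_1,w_2)=(w_2,-w_1)$. We have
\begin{equation}\label{eq:comm}
 \pi(w)\pi(z)=e^{-2\pi i w_1\cdot z_2}\pi(w+z),\qquad
 \pi(w)^*\pi(z)\pi(w)=e^{2\pi i[w,z]}\pi(z).
\end{equation}
The \emph{adjoint lattice} of $\Lambda=A\ZZ^n$ is
\[
 \Lc=\{\kappa:[\lambda,\kappa]\in\ZZ\text{ for all }\lambda\in\Lambda\}
 =J^{-1}A^{-T}\ZZ^n .
\]
Its covolume is $1/\vol(\Lambda)$, and the characters of $\RR^n/\Lc$ are
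$e^{-2\pi i[\lambda,\cdot]}$, $\lambda\in\Lambda$.

Formula \eqref{eq:spread} means that
$\langle\sigma^{KN}f_1,f_2\rangle=\int\eta(z)\langle\pi(z)f_1,f_2\rangle\,dz$.
Here either $\sigma,f_1,f_2$ are in $L^2$, or $\sigma\in\sch'$ and
$f_1,f_2\in\sch$. The map $\sigma\mapsto\eta$ is unitary on $L^2$ and an
isomorphism of $\sch$ and of $\sch'$. It takes $T_\lambda\sigma$ to
$e^{-2\pi i[\lambda,\cdot]}\eta$.

For $g\in L^2(\RR^d)$ put
\[
 G_\nu(z)=\langle\pi(z)g,\pi(\nu)g\rangle,\qquad
 \Phi(z)=e^{-\pi i z_1\cdot z_2}G_0(z).
\]
We call $\Phi$ the \emph{ambiguity function}. It lies in
$L^2\cap C_0(\RR^n)$, it lies in $\sch$ if $g$ does, and
$\Phi(0)=\|g\|_2^2$. By \eqref{eq:comm},
\begin{equation}\label{eq:G}
 G_\nu(z)=e^{\pi i(z_1\cdot z_2-\nu_1\cdot\nu_2)}\,e^{\pi i[\nu,z]}\,\Phi(z-\nu).
\end{equation}
We need the uncertainty principle of Jaming, Janssen and Wilczok
\cite{Jam,Jan,Wi}.

\begin{theorem}\label{thm:JJW}
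If $g\in L^2(\RR^d)$ and $g\neq0$, then $\{\Phi\ne0\}$ has infinite measure.
\end{theorem}

\section{Reconstruction Formula}\label{sec:rec}

We treat two cases together. In the \emph{$L^2$ case}, $g$ and $\sigma$
are square integrable. In the \emph{distributional case}, $g\in\sch$ and
$\eta$ is a distribution with compact support. In both, each diagonal
encodes a periodization of $\eta$. For $\nu=0$ this is the observation
behind \cite{GP}.

\begin{lemma}\label{lem:diag}
The $\Lc$-periodic function or distribution
$P_\nu=\sum_{\kappa\in\Lc}(\eta G_\nu)(\cdot+\kappa)$ has the Fourier
series
\[
 \vol(\Lambda)\sum_{\lambda\in\Lambda}h_\nu(\lambda)e^{-2\pi i[\lambda,\cdot]}.
\]
The series converges to $P_\nu$ in $\sch'$. In the $L^2$ case with
$\supp\eta$ compact, it converges in $L^2_{\rm loc}$.
\end{lemma}

\begin{proof}
The product $\eta G_\nu$ is integrable or compactly supported, so $P_\nu$
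is well defined. By \eqref{eq:comm},
\[
 h_\nu(\lambda)=\langle\sigma^{KN}\pi(\lambda)g,\pi(\lambda)\pi(\nu)g\rangle
 =\int\eta(z)G_\nu(z)e^{2\pi i[\lambda,z]}\,dz ,
\]
which identifies the Fourier coefficients. If $\eta\in L^2$ has compact
support, then $P_\nu\in L^2_{\rm loc}$ because $G_\nu$ is bounded.
\end{proof}

For $S\subseteq\RR^n$ and $D\subseteq\Lambda$ define the $\Lc$-periodic set
\[
 Z(S,D)=\big\{z:\text{ the vectors }(G_\nu(w))_{\nu\in D},\
 w\in S\cap(z+\Lc),\text{ are linearly dependent}\big\}.
\]
All these sets are contained in $Z(\RR^n,\Lambda)$.

\begin{theorem}\label{thm:formula}
Let $S$ be compact and $D\subseteq\Lambda$. Then $Z(S,D)$ is closed. Let
$\chi$ be smooth and $\Lc$-periodic with $\supp\chi\cap Z(S,D)=\emptyset$.
Then there are a finite set $D'\subseteq D$ and kernels $K_\nu\in L^2$,
which lie in $\sch$ if $g\in\sch$, such that
\[
 \sum_{\nu\in D'}\sum_{\lambda\in\Lambda}h_\nu(\lambda)T_\lambda K_\nu
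 \quad\text{has the spreading function }\chi\eta
\]
whenever $\supp\eta\subseteq S$. The series converges in $L^2$ in the
$L^2$ case and in $\sch'$ in the distributional case.
\end{theorem}

\begin{proof}
Let $z_0\notin Z(S,D)$ and $F=\{\kappa\in\Lc:z_0+\kappa\in S\}$. Choose
$D'\subseteq D$ with $\#D'=\#F$ such that
\[
 M(z)=\big(G_\nu(z+\kappa)\big)_{\nu\in D',\,\kappa\in F}
\]
is invertible at $z_0$. (If $F=\emptyset$, the sums below are empty.)
Since $S$ is compact, there is a ball $U$ around $z_0$ such that $M$ is
invertible on $\overline U$, the sets $U+\kappa$, $\kappa\in\Lc$, are
disjoint, and $(U+\kappa)\cap S=\emptyset$ for $\kappa\notin F$. Then $U$
does not meet $Z(S,D)$, so this set is closed.

By a finite partition of unity on $\RR^n/\Lc$ we may assume that $\chi$ is
the periodization of some $\chi_0\in C_c^\infty(U)$ for such a ball. For
$\nu\in D'$ put
\[
 k_\nu(z+\kappa)=\chi_0(z)\,\big(M(z)^{-1}\big)_{\kappa\nu},
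 \qquad z\in U,\ \kappa\in F,
\]
and $k_\nu=0$ elsewhere. These functions are continuous with compact
support, and smooth if $g\in\sch$. On $U$ we have
$P_\nu=\sum_{\kappa\in F}M_{\nu\kappa}\,\eta(\cdot+\kappa)$. Hence
\[
 \sum_{\nu\in D'}k_\nu P_\nu=\chi\eta
\]
on $U+F$. Both sides are supported in $\supp\chi_0+F$, so the identity
holds on $\RR^n$. Now insert the series of Lemma~\ref{lem:diag}, and let
$K_\nu$ be the symbol with spreading function $\vol(\Lambda)k_\nu$.
\end{proof}

\begin{corollary}\label{cor:dist}
Let $g\in\sch$, let $S$ be compact and $D\subseteq\Lambda$. If
$Z(S,D)=\emptyset$, then \eqref{eq:exact} holds with a finite subset of
$D$. Otherwise there is a non-zero $\sigma\in\sch'$ with
$\supp\eta\subseteq S$ and $h_\nu=0$ for all $\nu\in D$.
\end{corollary}

\begin{proof}
In the first case take $\chi=1$. In the second, there is a non-trivial
relation $\sum_wc_wG_\nu(w)=0$, $\nu\in D$, with $w\in S\cap(z+\Lc)$. Then
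$\eta=\sum_wc_w\delta_w$ has $P_\nu=0$ for $\nu\in D$.
\end{proof}

If $N^*(S)=1$, then $Z(S,\{0\})=\emptyset$ says precisely that $\Phi$ has
no zeros in $S$. Thus Corollary~\ref{cor:dist} contains the main theorem
of \cite{GP}. For square integrable symbols only the measure of $Z(S,D)$
matters.

\begin{proposition}\label{prop:L2}
Let $g\in L^2$, $|S|<\infty$ and $D\subseteq\Lambda$. The diagonals
$h_\nu$, $\nu\in D$, determine every $\sigma\in L^2$ whose spreading
function vanishes outside $S$ if and only if $|Z(S,D)|=0$.
\end{proposition}

\begin{proof}
Since $|S|<\infty$, the set $S\cap(z+\Lc)$ is finite for almost every $z$.
By Lemma~\ref{lem:diag}, the given diagonals vanish if and only if, for
almost every $z$,
\[
 \sum_{w\in S\cap(z+\Lc)}\eta(w)G_\nu(w)=0\qquad\text{for all }\nu\in D .
\]
If $|Z(S,D)|=0$, this forces $\eta=0$. Otherwise there are a finite set
$F\subset\Lc$ and a set $E$ of positive measure in a fundamental domain of
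$\Lc$ such that $E+F\subseteq S$ and
$(G_\nu(z+\kappa))_{\nu\in D,\kappa\in F}$ has a non-trivial kernel for
$z\in E$. The orthogonal projection onto this kernel is measurable in $z$,
and one of its columns is non-zero on a subset of $E$ of positive measure.
Take this column as $(\eta(z+\kappa))_{\kappa\in F}$ for $z\in E$, and put
$\eta=0$ elsewhere.
\end{proof}

\section{Uniqueness Results}\label{sec:uni}

It remains to show that $Z(\RR^n,\Lambda)$ is a null set. We begin with
arbitrary windows. The argument uses very little about the ambiguity
function, so we state it for a general function $\Phi$. For
$B\in GL(n,\RR)$ let
\[
 L_B=\{w\in\RR^n:[w,Bk]\in2\ZZ\text{ for all }k\in\ZZ^n\}.
\]
If $\Lc=B\ZZ^n$, then $L_B=2\Lambda$.

\begin{theorem}\label{thm:ae}
Let $\Phi\in C_0(\RR^n)$, and assume that $X=\{\Phi\ne0\}$ has infinite
measure. Then for almost every $(B,z)\in GL(n,\RR)\times\RR^n$ the
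sequences
\[
 \big(\Phi(z+Bk+\lambda)\big)_{\lambda\in L_B},\qquad k\in\ZZ^n,
\]
are linearly independent.
\end{theorem}

The plan is to average a supposed dependence over the lattices $L_B$ that
contain a fixed vector $\tau$. This yields a unique continuation property
for the span of the translates $\Phi(\cdot+j\tau)$, which forces $X$ to be
small modulo $\ZZ\tau$. Step~2 is modeled on the second moment method for
random lattices \cite{Ro}, and Step~5 uses Grothendieck's argument on
subspaces of $L^\infty$ \cite{Gro}. We prove what we need from both.

\begin{proof}
\emph{Step 1: Lattices with a common vector.} For a finite non-empty
$F\subset\ZZ^n$ and $M\in\mathbb N$, consider the pairs $(B,z)$ for which
there are $c_k$ with $1\le|c_k|\le M$ and
\begin{equation}\label{eq:rel}
 \sum_{k\in F}c_k\Phi(z+Bk+\lambda)=0\qquad\text{for all }\lambda\in L_B .
\end{equation}
They form a closed subset of $GL(n,\RR)\times\RR^n$, and the exceptional
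pairs are the union of these countably many sets. Suppose that one of them
has positive measure, and fix its $F$ and $M$. Its sections
$E_B\subseteq\RR^n$ are $L_B$-periodic. Choose a compact set
$\cB\subset GL(n,\RR)$ of positive measure such that $E_B$ has positive
density $\delta_B$ for all $B\in\cB$.

Choose $m\in\ZZ^n\setminus\{0\}$ with $m\cdot(l-k)\ne0$ for all distinct
$k,l\in F$. For $\tau\ne0$ consider the affine space of matrices
\[
 \cP_\tau=\{B:[\tau,Bq]=2\,m\cdot q\text{ for all }q\in\ZZ^n\}.
\]
An invertible $B$ lies in $\cP_\tau$ exactly for $\tau=2JB^{-T}m$, and
then $\tau\in L_B$. The map $B\mapsto\tau$ is a submersion. By the coarea
formula, the set $\cT$ of those $\tau$ for which $\cB\cap\cP_\tau$ has
positive Lebesgue measure in $\cP_\tau$ has positive measure.

Let $X_\tau=X+\ZZ\tau$ and $\Sigma_\tau=\{w:0\le w\cdot\tau<|\tau|^2\}$.
In Steps 2 to 6 we show that
\begin{equation}\label{eq:claim}
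 |X_\tau\cap\Sigma_\tau|<\infty\qquad\text{for every }\tau\in\cT .
\end{equation}
Fix $\tau\in\cT$, and let $\mu$ be Lebesgue measure on $\cP_\tau$
restricted to $\cB$. Constants may depend on all the choices made so far.

\medskip
\emph{Step 2: Two averaging estimates.} The group
$\Gamma=\{\kappa:[\tau,\kappa]\in2\ZZ\}$ is the union of the parallel
hyperplanes $\Gamma_j=\{\kappa:[\tau,\kappa]=2j\}$, $j\in\ZZ$. It contains
$\tau$, because $[\tau,\tau]=0$. We give $\Gamma$ and its cosets the
$(n-1)$-dimensional Lebesgue measure. We claim that for Borel functions
$\psi\ge0$ on $\Gamma$,
\begin{equation}\label{eq:mean}
 \sum_{q\in\ZZ^n\setminus\{0\}}\int\psi(Bq)\,d\mu(B)\le C_1\int_\Gamma\psi .
\end{equation}
Let $O$ be an orthogonal matrix with first column $q/|q|$. The isometry
$B\mapsto BO$ maps $\cP_\tau$ onto a product of $n$ hyperplanes, one for
each column. Since $\cB$ is bounded, the distribution of $Bq/|q|$ under
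$\mu$ has a density on the first hyperplane that is bounded uniformly in
$q$. Hence $Bq$ has a density at most $C|q|^{1-n}$ on $\Gamma_{m\cdot q}$.
Since $\cB$ is compact in $GL(n,\RR)$, this density vanishes at $\kappa$
unless $|\kappa|/C\le|q|\le C|\kappa|$. For given $\kappa\in\Gamma_j$,
there are at most $(3C|\kappa|)^{n-1}$ such $q\ne0$ with $m\cdot q=j$.
Thus the sum of the densities is bounded, which is \eqref{eq:mean}.

Next let $f_B(w)$ be a Borel function of $(B,w)$ such that $|f_B|\le1$ and
each $f_B$ is $L_B$-periodic with mean zero. We claim that
\begin{equation}\label{eq:var}
 f=\int f_B\,d\mu(B)\in L^2(\Sigma_\tau).
\end{equation}
The characters of the cylinder $\RR^n/\ZZ\tau$ are
$e^{\pi i[\cdot,\kappa]}$, $\kappa\in\Gamma$, and
$f_B=\sum_{q\ne0}a_B(q)e^{\pi i[\cdot,Bq]}$ with $\sum_q|a_B(q)|^2\le1$.
For $\psi\in C_c^\infty(\RR^n/\ZZ\tau)$ let
$\tilde\psi(\kappa)=\int_{\Sigma_\tau}\psi(w)e^{\pi i[w,\kappa]}dw$. The
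Cauchy-Schwarz inequality, \eqref{eq:mean} and Plancherel's theorem give
\[
 \Big|\int_{\Sigma_\tau}f\psi\Big|
 \le\int\Big(\sum_{q\ne0}|\tilde\psi(Bq)|^2\Big)^{1/2}d\mu(B)
 \le C\|\tilde\psi\|_{L^2(\Gamma)}=C'\|\psi\|_{L^2(\Sigma_\tau)} .
\]
This proves \eqref{eq:var}.

\medskip
\emph{Step 3: Relations in every direction.} Let $\theta$ be a unit
vector. For distinct $k,l\in F$ the vector $B(l-k)$ has an absolutely
continuous distribution on $\Gamma_{m\cdot(l-k)}$. This hyperplane does
not contain $0$, so it differs from $\theta^\perp$. Therefore the numbers
$\theta\cdot Bk$, $k\in F$, are distinct for $\mu$-almost every $B$. On
some set of positive measure, a fixed one of them exceeds the others by a
fixed amount. On the same set this persists, with half the amount, for all
directions near $\theta$.

By compactness of the sphere we obtain $\gamma>0$ and finitely many pairs
$(k_i,\cB_i)$, with $k_i\in F$ and Borel sets
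$\cB_i\subseteq\cB\cap\cP_\tau$ of positive measure, such that for every
unit vector $\theta$ some $i$ satisfies
\begin{equation}\label{eq:dir}
 \theta\cdot B(l-k_i)\le-\gamma\qquad
 \text{for all }B\in\cB_i,\ l\in F\setminus\{k_i\}.
\end{equation}
Put
\[
 p_i(w)=\mu\{B\in\cB_i:w-Bk_i\in E_B\},\qquad
 \bar p_i=\int_{\cB_i}\delta_B\,d\mu(B)>0 .
\]
Applying \eqref{eq:var} to
$f_B=1_{\cB_i}(B)\,(1_{E_B}(\cdot-Bk_i)-\delta_B)$, we find
$p_i-\bar p_i\in L^2(\Sigma_\tau)$. Let $\beta=\frac14\min_i\bar p_i$ and
\[
 Y=\{w:\min_ip_i(w)<2\beta\}.
\]
This is a $\tau$-periodic Borel set, and $|Y\cap\Sigma_\tau|<\infty$ by
Chebyshev's inequality.

\medskip
\emph{Step 4: A local estimate.} Let $\rho$ be an upper bound for
$|B(l-k)|$, where $B\in\cB$ and $k,l\in F$, and fix
$R>\max(\rho,\rho^2/\gamma)$. Let $\Omega$ be a coset of $\Gamma$, and
write $|E|_\Omega$ for the $(n-1)$-dimensional measure of $E\cap\Omega$.
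Put
\[
 W(c,r)=\big(\Omega\cap U(c,r)\big)\setminus Y,\qquad
 \cV=\operatorname{span}\{\Phi(\cdot+j\tau):j\in\ZZ\}.
\]
Call $c\in\RR^n$ \emph{good} for $\Omega$ if
$|Y\cap U(c,R)|_\Omega\le\beta/C_1$. We claim that for good $c$,
\begin{equation}\label{eq:local}
 |\varphi(w)|\le\frac{MC_1}{\beta}\int_{W(c,R)}|\varphi|
 \qquad\text{for all }\varphi\in\cV\text{ and all }w\in W(c,R+\gamma/2).
\end{equation}

Write $w-c=t\theta$ with $|\theta|=1$ and $0\le t<R+\gamma/2$, and choose
$i$ as in \eqref{eq:dir}. For $B\in\cB_i$ and $l\in F\setminus\{k_i\}$ the
point $w_l=w+B(l-k_i)$ lies in $\Omega$, and
\[
 |w_l-c|^2\le t^2-2\gamma t+\rho^2<R^2 .
\]
The last inequality holds at $t=0$ and at $t=R+\gamma/2$, hence in between
by convexity. By \eqref{eq:mean}, the set of $B\in\cB_i$ for which some
$w_l$ lies in $Y$ has measure at most $C_1|Y\cap U(c,R)|_\Omega\le\beta$.
On the other hand $p_i(w)\ge2\beta$. So for all $B$ in a set of measure at
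least $\beta$ we have $w-Bk_i\in E_B$, and every $w_l$ lies in $W(c,R)$.

For these $B$ use \eqref{eq:rel} with $z=w-Bk_i$ and $\lambda=j\tau$. The
coefficients do not depend on $j$, so the relation holds for every
$\varphi\in\cV$ and gives
$|\varphi(w)|\le M\sum_{l\ne k_i}|\varphi(w_l)|$. Integrating over these
$B$ and using \eqref{eq:mean} once more, we obtain \eqref{eq:local}.

\medskip
\emph{Step 5: Continuation along a tube.} Let $Q_c=U(c,R)+\RR\tau$. We
show that if every point of the line $c+\RR\tau$ is good for $\Omega$, then
\begin{equation}\label{eq:tube}
 X_\tau\cap Q_c\cap\Omega\subseteq Y .
\end{equation}
Let $W=W(c,R)$. By \eqref{eq:local},
$|\varphi(w)|\le C\|\varphi\|_{L^2(W)}$ for all $w\in W$ and
$\varphi\in\cV$. If $\varphi_1,\dots,\varphi_s\in\cV$ are orthonormal in
$L^2(W)$, this implies $\sum_j|\varphi_j(w)|^2\le C^2$ on $W$, and hence
$s\le C^2|W|_\Omega$. So the restrictions of $\cV$ to $W$ form a
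finite-dimensional space. Consequently there is a finitely supported
sequence $(a_j)\ne0$ such that $\varphi=\sum_ja_j\Phi(\cdot+j\tau)$
vanishes on $W$.

If $\varphi$ vanishes on $W(c',R)$ for a point $c'$ of the line, then by
\eqref{eq:local} it vanishes on $W(c'',R)$ whenever $|c''-c'|\le\gamma/2$.
By induction $\varphi$ vanishes on $(Q_c\cap\Omega)\setminus Y$. This set
is $\tau$-periodic, since $\tau\in\Gamma$. For each of its points $w$, the
sequence $(\Phi(w+j\tau))_{j\in\ZZ}\in c_0(\ZZ)$ therefore solves a
non-trivial linear recurrence with constant coefficients. The solutions in
$c_0(\ZZ)$ form a finite-dimensional shift-invariant space. This space is
zero, because the shift has no eigenvector in $c_0(\ZZ)$. Hence
$w\notin X_\tau$, which proves \eqref{eq:tube}.

\medskip
\emph{Step 6: Proof of \eqref{eq:claim}.} There are constants $C_2,C_3$,
independent of $c$ and $\Omega$, such that
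\[
 |Y\cap U(c',R)|_\Omega\le C_2|Y\cap Q_c\cap\Sigma_\tau|_\Omega
 \quad(c'\in c+\RR\tau),\qquad |Q_c\cap\Sigma_\tau|_\Omega\le C_3 .
\]
The first bound follows from periodicity, and the second holds because
$Q_c\cap\Sigma_\tau$ has a fixed diameter. If the line contains a point
that is not good, then
$|Y\cap Q_c\cap\Sigma_\tau|_\Omega\ge\beta/(C_1C_2)$. Otherwise
\eqref{eq:tube} applies. In both cases
\[
 |X_\tau\cap Q_c\cap\Sigma_\tau|_\Omega
 \le\max(1,C_1C_2C_3/\beta)\,|Y\cap Q_c\cap\Sigma_\tau|_\Omega .
\]
Integrate over $\Omega\in\RR^n/\Gamma$, and sum over a family of tubes
$Q_c$ that covers $\RR^n$ with bounded overlap. This gives
$|X_\tau\cap\Sigma_\tau|\le C|Y\cap\Sigma_\tau|<\infty$.

\medskip
\emph{Step 7: Varying $\tau$.} The function
$\tau\mapsto|X_\tau\cap\Sigma_\tau|$ is measurable by Fubini's theorem.
By \eqref{eq:claim} it is bounded by some $L$ on a set $\cT_0$ with
$0<|\cT_0|<\infty$. Let $V\subseteq X$ be bounded with $|V|=u>0$. For
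$\tau\in\cT_0$, the Cauchy-Schwarz inequality for
$\sum_j1_V(\cdot+j\tau)$ on $X_\tau\cap\Sigma_\tau$ gives
\[
 u^2\le L\sum_{j\in\ZZ}|V\cap(V+j\tau)| .
\]
Each term is at most $u$, and for $j\ne0$ its integral over
$\tau\in\RR^n$ equals $|j|^{-n}u^2$. Integrating over $\cT_0$ and dividing
by $u^2$, we get
\[
 |\cT_0|\le\frac{L|\cT_0|}{u}
 +L\sum_{j\ne0}\min\Big(\frac{|\cT_0|}{u},\frac1{|j|^{n}}\Big).
\]
Since $|X|=\infty$, we may let $u\to\infty$. As $n\ge2$, the right side
tends to $0$ by dominated convergence. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\Lc=B\ZZ^n$. For $\nu\in2\Lambda$ and $\kappa\in\Lc$ we have
$e^{\pi i[\nu,\kappa]}=1$. Hence, by \eqref{eq:G}, the sequences in
Theorem~\ref{thm:ae} are dependent for every $z\in Z(\RR^n,\Lambda)$. The
map $A\mapsto B=J^{-1}A^{-T}$ is a diffeomorphism. So
Theorems~\ref{thm:JJW} and \ref{thm:ae} and Fubini's theorem show that
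\begin{equation}\label{eq:null}
 |Z(\RR^n,\Lambda)|=0
\end{equation}
for almost every lattice. Fix a lattice with \eqref{eq:null}.

Part (a) follows from Proposition~\ref{prop:L2}. For compact $S$ let
$Z=Z(S,\Lambda)$, which is a closed null set. Choose smooth $\Lc$-periodic
functions $0\le\chi_r\le1$ with $\supp\chi_r\cap Z=\emptyset$ and
$\chi_r(z)=1$ for $\operatorname{dist}(z,Z)\ge1/r$.
Theorem~\ref{thm:formula} provides $D_r$ and $K_{\nu,r}$ such that
$\sigma_r$ has the spreading function $\chi_r\eta$. If $\eta\in L^2$, then
$\chi_r\eta\to\eta$ in $L^2$, which is (b). If
$\supp\eta\subseteq S\setminus Z$, then $\chi_r=1$ near $\supp\eta$ for
large $r$, which is (c).
\end{proof}

We turn to windows with exponential decay and a prescribed lattice. The
next proof compares the boundary of a large ball with its volume. This
device is known from other proofs and variants of Linnell's theorem
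\cite{BS,El}. Here the coefficients of the relation vary from point to
point, and analyticity keeps them from vanishing.

\begin{theorem}\label{thm:every}
If $g\ne0$ satisfies \eqref{eq:exp}, then $|Z(\RR^n,\Lambda)|=0$ for every
lattice $\Lambda$.
\end{theorem}

\begin{proof}
By \eqref{eq:exp}, the $L^2$-valued maps $x\mapsto T_xg$ and
$\xi\mapsto e^{-2\pi i\xi\cdot t}g(t)$ extend holomorphically to a strip.
Their inner product is $G_0(x,\xi)$, so all $G_\nu$ are real analytic.
Moreover $|\Phi(x,\xi)|\le\int|g(t-x)g(t)|\,dt\le Ce^{-\alpha|x|/2}$, and
the same bound holds in $\xi$ by Plancherel's theorem. Hence
\[
 C_0=\sup_{w}\sum_{\kappa\in\Lc}|\Phi(w+\kappa)|^2<\infty .
\]
Choose $\varepsilon,\delta>0$ with $|\Phi|\ge\delta$ on $U(0,2\varepsilon)$.

For finite $F\subset\Lc$ let $Z_F$ be the set of $z$ for which the vectors
$(G_\nu(z+\kappa))_{\nu\in\Lambda}$, $\kappa\in F$, are dependent. It is
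the common zero set of a family of analytic minors, so it is null or equal
to $\RR^n$. Suppose that $Z_F=\RR^n$ for some $F$, and take $F$ minimal.
Choose $z\in U(0,\varepsilon)$ such that $z+\Lc$ avoids the null sets
$Z_{F'}$, $F'\subsetneq F$. Put
$u(\kappa)=(G_\nu(z+\kappa))_{\nu\in\Lambda}$, and let $d_R$ be the
dimension of the span of $\{u(\kappa):\kappa\in\Lc\cap U(0,R)\}$.

On every translate of $F$ in $\Lc$ the vectors $u(\kappa)$ satisfy a
relation in which no coefficient is zero. Choose a linear functional with
a unique maximum point $\kappa^*$ on $F$. Then each $u(\kappa)$ is a
combination of the vectors $u(\kappa+\kappa'-\kappa^*)$,
$\kappa'\in F\setminus\{\kappa^*\}$, and the functional is smaller at
these points than at $\kappa$. By induction along the functional, the span
defining $d_R$ is generated by the $u(\kappa)$ with
$R-\operatorname{diam}F\le|\kappa|<R$. Thus $d_R=O(R^{n-1})$.

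For a lower bound, partition $\RR^n/\Lambda$ into finitely many cells of
diameter less than $\varepsilon$. For large $R$, one cell contains the
images of $s\ge cR^n$ points of $\Lc\cap U(0,R/2)$. Subtracting one of
these points from all of them, we get distinct
$\kappa_1,\dots,\kappa_s\in\Lc\cap U(0,R)$ and points $\nu_i\in\Lambda$
with $|\kappa_i-\nu_i|<\varepsilon$. Multiply the rows of
$(G_{\nu_i}(z+\kappa_j))_{i,j}$ by unimodular numbers so that the diagonal
becomes positive, and call the result $\Theta$. By \eqref{eq:G},
$\operatorname{tr}\Theta\ge\delta s$ and $\|\Theta\|_{HS}^2\le C_0s$.
Therefore
\[
 d_R\ge\rank\Theta\ge\frac{(\operatorname{tr}\Theta)^2}{\|\Theta\|_{HS}^2}
 \ge\frac{c\,\delta^2}{C_0}R^n ,
\]
a contradiction. So every $Z_F$ is null, and so is their union
$Z(\RR^n,\Lambda)$.
\end{proof}

The set $S\cap(z+\Lc)$ changes with $z$, and one choice of diagonals has
to serve for all $z$. The next lemma provides it.

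\begin{lemma}\label{lem:common}
Let $g\ne0$ satisfy \eqref{eq:exp}, and let $F_1,\dots,F_p\subset\Lc$ have
$N\ge1$ elements each. There is $D\subset\Lambda$ with $0\in D$ and
$\#D=N$ such that
$\det(G_\nu(z+\kappa))_{\nu\in D,\kappa\in F_i}\ne0$ for all $i$ and
almost all $z$.
\end{lemma}

\begin{proof}
Fix $F=F_i$. We regard the rows $r_\nu=(G_\nu(\cdot+\kappa))_{\kappa\in F}$
as vectors over the field of fractions of the complex-valued real analytic
functions on $\RR^n$. For $V\subseteq\Lambda$ let $\rank V$ be the
dimension of the span of $\{r_\nu:\nu\in V\}$. By \eqref{eq:comm},
\[
 G_{\nu+\lambda}(z+\lambda+\kappa)
 =e^{-2\pi i\lambda_1\cdot\nu_2}\,e^{2\pi i\lambda_1\cdot(z_2+\kappa_2)}\,
 G_\nu(z+\kappa).
\]
Comparing minors, we see that $\rank(V+\lambda)=\rank V$. If $\Lambda'$ is
a subgroup of finite index in $\Lambda$, then
$F\subset(\Lambda')^\circ$, and Theorem~\ref{thm:every} for $\Lambda'$
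gives $\rank\Lambda'=N$.

Let $\mathfrak m$ be a translation invariant, finitely additive
probability on all subsets of $\Lambda$. It exists because $\Lambda$ is
abelian. We claim that $\rank V<N$ implies $\mathfrak m(V)=0$. If not, let
$s<N$ be the least rank of a set $V$ with $\mathfrak m(V)>0$, and enlarge
$V$ to a maximal set of rank $s$. Its translates are also maximal sets of
rank $s$. If two translates meet in a set of positive mass, then the
intersection has rank $s$, so they have the same span and coincide. Hence
$V$ has at most $1/\mathfrak m(V)$ distinct translates, and its stabilizer
$\Lambda'$ has finite index. Since $V$ contains a coset of $\Lambda'$, we
get $\rank V=N$. This contradiction proves the claim.

Start with $\nu_1=0$, whose row is non-zero. Suppose that $j<N$ and that
the rows of $\nu_1,\dots,\nu_j$ are independent for every $F_i$. For each
$i$, the set of $\nu$ with $r_\nu$ in their span has mass zero. Choose
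$\nu_{j+1}$ outside these $p$ sets. For $D=\{\nu_1,\dots,\nu_N\}$ the
determinants are non-zero analytic functions, so they vanish only on null
sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Theorem~\ref{thm:every} gives \eqref{eq:null}, and hence (a), (b) and (c),
for every lattice. Let $N=N(S)\ge1$. For $z$ in a bounded fundamental
domain of $\Lc$, the sets $\{\kappa\in\Lc:z+\kappa\in S\}$ lie in one
finite set $F_0$, and for almost every $z$ they have at most $N$ elements.
Lemma~\ref{lem:common}, applied to all $N$-element subsets of $F_0$, gives
$D$ with $|Z(S,D)|=0$. The proof of Theorem~\ref{thm:A} now works with
$Z=Z(S,D)$ and yields $D_r\subseteq D$. We add zero kernels if necessary.

Conversely, let $\#D<N$. For any window, $Z(S,D)$ contains every $z$ with
$\#(S\cap(z+\Lc))=N$. These $z$ form a set of positive measure, and
Proposition~\ref{prop:L2} applies.
\end{proof}

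\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\mathcal O$ be the set of $g\in\sch$ with $Z(S,\Lambda)=\emptyset$.
By Corollary~\ref{cor:dist}, \eqref{eq:exact} holds for $g\in\mathcal O$.
For such $g$, finitely many of the balls $U$ in the proof of
Theorem~\ref{thm:formula} cover $\RR^n/\Lc$. The matrices $M(z)$ depend
continuously on $g\in L^2$, uniformly in $z$, so they stay invertible on
$\overline U$ under small perturbations of $g$. Thus $\mathcal O$ is open.

Let $g=p(t)e^{-\pi|t|^2}$ with $p\ne0$. Then $\Phi(z)=q(z)e^{-\pi|z|^2/2}$
with a polynomial $q\ne0$, which is constant if $p$ is. By \eqref{eq:G},
for fixed $z$ the matrix $(G_\nu(z+\kappa))$ equals, up to non-zero row
and column factors,
\[
 \big(q(z+\kappa-\nu)\,e_\kappa(\nu)\big)_{\nu\in\Lambda,\,\kappa\in\Lc},
 \qquad e_\kappa(\nu)=e^{\pi\nu\cdot\kappa+\pi i[\nu,\kappa]} .
\]
The $e_\kappa$ are distinct homomorphisms from $\Lambda$ to
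$\mathbb C\setminus\{0\}$, because their moduli are distinct. So the
columns are non-zero and lie in distinct joint generalized eigenspaces of
the shifts on $\Lambda$. They are therefore independent for every $z$, and
$g\in\mathcal O$. These windows are dense in $\sch$.

For the Gaussian choose $\nu\in\Lambda$ with $\nu\cdot\kappa\ne0$ for the
finitely many non-zero $\kappa\in\Lc\cap(S-S)$, and let
$D=\{j\nu:0\le j<N^*(S)\}$. For each $z$, the rows in $D$ and the columns
with $z+\kappa\in S$ form a multiple of a Vandermonde matrix with at most
$N^*(S)$ nodes $e_\kappa(\nu)$. The nodes have distinct moduli, so
$Z(S,D)=\emptyset$. If $\#D<N^*(S)$, then $Z(S,D)\ne\emptyset$ for every
window, and Corollary~\ref{cor:dist} rules out \eqref{eq:exact}.
\end{proof}

We close with three examples in dimension $d=1$ that mark the limits of
these results.

\medskip
\noindent\emph{Exceptional lattices.} Let $\Lambda=a\ZZ\times b\ZZ$ and
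$\supp g\subseteq[0,a/4]$. If $\supp\eta\subseteq[a/3,2a/3]\times\RR$, then
$\sigma^{KN}\pi(\mu)g$ and $\pi(\lambda)g$ have disjoint supports, and
$H=0$. So ``almost every'' cannot be replaced by ``every'' in
Theorem~\ref{thm:A}. For each $s<1$ we may take for $g$ a Gevrey function
with $|\hat g(\xi)|\le Ce^{-|\xi|^s}$. So Theorem~\ref{thm:B} fails at this
rate of decay.

\medskip
\noindent\emph{The null set $Z$.} Let $\varphi(t)=2^{1/4}e^{-\pi t^2}$.
The map $k\mapsto\pi(2k)$ is a representation of $\ZZ^2$, and
$\langle\pi(2k)\varphi,\varphi\rangle=e^{-2\pi|k|^2}$. The function
$\omega(y)=\sum_ke^{-2\pi|k|^2}e^{2\pi ik\cdot y}$ is even, positive and
analytic, so the Fourier coefficients $a_k$ of $\omega^{-1/2}$ decay
exponentially. Hence $g=\sum_ka_k\pi(2k)\varphi$ is a Schwartz function
satisfying \eqref{eq:exp}, and $\{\pi(2k)g:k\in\ZZ^2\}$ is orthonormal.
For $\Lambda=4\ZZ^2$ the operator $\pi(2,0)$ has $H=0$. So $Z$ cannot be
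omitted in Theorem~\ref{thm:B}. We do not know whether, for a given
Schwartz window, it can be omitted for almost every lattice.

\medskip
\noindent\emph{The support condition.} If the Gabor system is incomplete,
the projection onto a vector orthogonal to it has a symbol in $L^2$ and
$H=0$. So the assumption on $\{\eta\ne0\}$ cannot be dropped from
Theorem~\ref{thm:A}(a).

\end{document}
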